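\documentclass[10pt,onecolumn]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lG}{\ell_{\mathcal G}}
\newcommand{\lP}{\ell_{\mathcal P}}
\newcommand{\lL}{\ell_{\mathcal L}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\mmle}{\mathsf{mmle}}
\newcommand{\hX}{\hat X}

\begin{document}

\title{An Elementary Proof of the Relations between Information and Estimation in L\'evy Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiao, Venkat and Weissman showed that in a discrete-time L\'evy channel the derivative of mutual information with respect to SNR is a minimum mean estimation loss, and relative entropy is an accumulated cost of mismatch. Their proof uses stochastic calculus, and they asked for one that does not. We give such a proof. Fatou's lemma shows that the accumulated loss never exceeds the relative entropy. The two quantities obey the same chain rule and agree on deterministic inputs, which leaves no room for strict inequality. The argument also removes the integrability assumptions: the integral formulas hold for all input laws, and the derivative formula holds whenever the mutual information is finite.
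\end{abstract}

\section{Introduction}\label{sec:intro}

In several basic channels, the rate at which information grows with the signal-to-noise ratio (SNR) is the risk of an estimation problem. For the Gaussian channel $Y_\gamma|X\sim\mathcal N(\gamma X,\gamma)$, Guo, Shamai and Verd\'u \cite{GSV05} proved that
\begin{equation}\label{eq:immse}
\frac{\partial}{\partial\gamma}I(X;Y_\gamma)=\E\,\lG(X,\E[X|Y_\gamma]),
\qquad \lG(u,v)=\tfrac12(u-v)^2 .
\end{equation}
Wu and Verd\'u \cite[Thm.~6]{WV12} later showed that finite mutual information is a sufficient hypothesis. The Poisson channel $Y_\gamma|X\sim\mathsf{Poi}(\gamma X)$ satisfies the same formula \cite{GSV08,AW12} with the loss
\begin{equation}
\lP(u,v)=u\ln\frac uv-u+v .
\end{equation}
In both channels, the excess loss of a decoder that uses the wrong prior integrates to the relative entropy between the true and the assumed output laws \cite{Verdu10,AW12}.

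Jiao, Venkat and Weissman \cite{JVW} extended these relations to L\'evy channels, which are exponential families generated by infinitely divisible laws. (Brody, Hughston and Yang \cite{BHY} had studied this observation model in continuous time.) Although each statement in \cite{JVW} concerns a scalar output, the proof takes place on path space. It uses the L\'evy--It\^o decomposition, It\^o's formula for semimartingales, the Dol\'eans-Dade equation, a conditional Fubini theorem for stochastic integrals, and Girsanov's theorem with jumps. The conclusion of \cite{JVW} poses the problem of avoiding continuous-time processes.

The only other treatment of comparable generality that we know is the sequel \cite{JVWsemi}, which also rests on semimartingale theory. Direct arguments are available for the Gaussian and Poisson channels, and Gorle and Weissman \cite{GW26} recently gave one for Poissonized finite-alphabet channels. These do not cover a general L\'evy measure.

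This paper solves the problem posed in \cite{JVW}. The proof has three features.
\begin{enumerate}
\item \emph{Only an inequality needs analysis.} Fatou's lemma gives a lower bound on the growth of relative entropy at a given SNR. All integrands are non-negative, so no remainder estimates are needed.
\item \emph{Equality follows from the chain rule.} The divergence between deterministic inputs, which is explicit, splits into terms that each satisfy the inequality. The total is exact, so every term is exact.
\item \emph{Diffusion and jumps are handled together.} The limit $\lP(1+uz,1+vz)/z^2\to\lG(u,v)$ as $z\to0$ makes the Gaussian loss the contribution of jumps of size zero.
\end{enumerate}

Several ingredients are borrowed. Raising the SNR by a small independent observation is the incremental channel method of \cite{GSV05}. The chain rule is Tops\o e's compensation identity \cite{Topsoe}, and its counterpart for losses is the Pythagorean property of Bregman divergences \cite{BGW}. The measure that merges diffusion and jumps is Kolmogorov's canonical measure \cite[Ch.~XVII]{Feller}. Turning complementary Fatou inequalities into an equality is the device behind Pratt's lemma \cite{Pratt}. The reduction of mutual information to the mismatched case, and the passage to infinite SNR, follow \cite{JVW}. What we add is the way these pieces combine. No result of \cite{JVW} is assumed.

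Section~\ref{sec:channels} defines the channel and its loss, and Section~\ref{sec:main} states the results. Section~\ref{sec:examples} specializes them to familiar channels. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusions} concludes.

\section{Discrete-time L\'evy channels}\label{sec:channels}

\subsection{The channel and its loss function}

Let $\mu_1$ be an infinitely divisible law with L\'evy characteristics $(a,\sigma,\nu)$. Its cumulant generating function \cite{Sato}
\begin{equation}\label{eq:LK}
\kappa(\theta)=a\theta+\tfrac12\sigma^2\theta^2+\int\big(e^{\theta z}-1-\theta z\mathbf 1_{|z|<1}\big)\,\nu(dz)
\end{equation}
is finite on an interval $\Theta$ and equals $+\infty$ elsewhere. The convolution powers $\mu_t$, $t>0$, have cumulant generating functions $t\kappa$. They satisfy $\mu_{s+t}=\mu_s*\mu_t$ and are weakly continuous in $t$. Put $\phi(x)=\sup_\theta(\theta x-\kappa(\theta))$.

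\begin{definition}[L\'evy channel \cite{JVW}]
Suppose that $\Theta$ has non-empty interior and $\kappa$ is not affine. The inputs are the finite values $X=\kappa'(\theta)$, $\theta\in\Theta$, with one-sided derivatives at endpoints. Given $X$, the output $Y_t$ at SNR $t$ has law
\begin{equation}
e^{\theta y-t\kappa(\theta)}\,\mu_t(dy).
\end{equation}
\end{definition}

Throughout, $\theta=\phi'(X)$ is the parameter of the input $X$. We have $\E[Y_t|X]=tX$ and $\phi(X)=\theta X-\kappa(\theta)<\infty$. By \eqref{eq:LK}, the laws of $Y_t$ given $X$ again form a convolution semigroup, with the same $\sigma$ and with L\'evy measure $e^{\theta z}\nu(dz)$.

\begin{definition}[Loss function \cite{JVW}]
A \emph{reconstruction} is a measurable family $\xi=(\xi_z)_{z\in\R}$ with $\xi_0\in\R$ and $\xi_z\ge0$ for $z\ne0$. The loss between two reconstructions is
\begin{equation}
\lL(\xi,\eta)=\sigma^2\lG(\xi_0,\eta_0)+\int\lP(\xi_z,\eta_z)\,\nu(dz)\in[0,\infty].
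\end{equation}
Inside a loss, an input $X$ stands for the reconstruction with coordinates $\theta$ at $z=0$ and $e^{\theta z}$ at $z\neq0$. For an input law $P$, the Bayes reconstruction $\hX^P_t$ is its coordinatewise posterior mean:
\begin{equation}
\hX^P_{t,0}=\E_P[\theta|Y_t],\qquad \hX^P_{t,z}=\E_P[e^{\theta z}|Y_t]\quad(z\ne0).
\end{equation}
\end{definition}

The loss is convex in its second argument and vanishes on the diagonal. It also has the following Pythagorean property \cite{BGW}.

\begin{lemma}\label{lem:pyth}
Let $\ell$ be $\lG$, $\lP$ or $\lL$. Let $\xi$ be random with finite (coordinatewise) mean $\bar\xi$, and let $\eta$ be fixed. Suppose $\bar\xi$ and $\eta$ are positive wherever $\lP$ is applied to them. Then, in $[0,\infty]$,
\begin{equation}\label{eq:pyth}
\E\,\ell(\xi,\eta)=\E\,\ell(\xi,\bar\xi)+\ell(\bar\xi,\eta).
\end{equation}
\end{lemma}

\begin{IEEEproof}
The difference $\ell(\xi,\eta)-\ell(\xi,\bar\xi)-\ell(\bar\xi,\eta)$ equals $(\xi-\bar\xi)(\bar\xi-\eta)$ for $\lG$, and $(\xi-\bar\xi)\ln(\bar\xi/\eta)$ for $\lP$. Both have mean zero. Tonelli's theorem then gives the case of $\lL$.
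\end{IEEEproof}

\subsection{Output densities}

We may assume that $0$ is interior to $\Theta$. Otherwise, tilt $\mu_t$ by an interior point $\theta_0$ and replace $\theta$ by $\theta-\theta_0$, which leaves the channel unchanged. The measure $\nu$ is multiplied by $e^{\theta_0z}$, the coordinates $z\neq0$ are divided by $e^{\theta_0z}$, and the coordinate $0$ is shifted. Since $\lP$ is homogeneous of degree one, the loss is unchanged too.

Differentiating \eqref{eq:LK} twice in the interior of $\Theta$ gives
\begin{equation}\label{eq:K}
\kappa''(\theta)=\int e^{\theta z}K(dz),\qquad K(dz)=\sigma^2\delta_0(dz)+z^2\nu(dz).
\end{equation}
The canonical measure $K$ is finite and non-zero, and the loss depends only on $K$-almost every coordinate.

Under the input law $P$, the density of $Y_t$ with respect to $\mu_t$ is
\begin{equation}
f_P(t,y)=\int e^{\theta y-t\kappa(\theta)}\,dP>0 .
\end{equation}
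By Bayes' rule, at $Y_t=y$,
\begin{equation}\label{eq:bayes}
\hX^P_{t,z}=\frac{f_P(t,y+z)}{f_P(t,y)}\quad(z\ne0),\qquad
\hX^P_{t,0}=\frac{\partial_yf_P(t,y)}{f_P(t,y)} .
\end{equation}
The next lemma shows that these expressions are finite and continuous for every $P$. Let $S$ be the interval $\{\phi<\infty\}$, and let $\Omega=\{(t,y):t>0,\ y/t\in S\}$.

\begin{lemma}\label{lem:reg}
\begin{enumerate}
\item For every $t>0$, $(t,y)\in\Omega$ for $\mu_t$-almost every $y$.
\item For $K$-almost every $z$, the shift $(t,y)\mapsto(t,y+z)$ maps $\Omega$ into its interior.
\item Each $f_P$ is finite and continuous on $\Omega$, and smooth in the interior of $\Omega$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
1) Chernoff's bound gives $e^{-t\phi(y/t)}\ge\min\{\mu_t(-\infty,y],\,\mu_t[y,\infty)\}$. The minimum is positive for $\mu_t$-almost every $y$.

2) If $K[0,\infty)>0$, then by \eqref{eq:K} $\kappa$ grows at least quadratically as $\theta\to+\infty$, so $S$ is unbounded above. Likewise, $S$ is unbounded below if $K(-\infty,0]>0$. Hence either $S=\R$, or $K$ is carried by one open half-line and $S$ is unbounded in that direction.

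3) A lower semicontinuous convex function on $\R$ is continuous on the interval where it is finite \cite[Thm.~10.2]{Rock}. So the bound $e^{\theta y-t\kappa(\theta)}\le e^{t\phi(y/t)}$ and bounded convergence give continuity on $\Omega$. Finally, $f_P$ is a Laplace transform in $(t,y)$. It is therefore smooth in the interior of its domain, where it may be differentiated under the integral sign \cite[Ch.~7]{BN}.
\end{IEEEproof}

\section{Main results}\label{sec:main}

Write $\mmle(t)=\E_P\,\lL(X,\hX^P_t)$ for the minimum mean loss at SNR $t$.

\begin{theorem}\label{thm:I}
For every L\'evy channel, every input law $P$ and every $\gamma>0$,
\begin{equation}\label{eq:Iint}
I(X;Y_\gamma)=\int_0^\gamma\mmle(t)\,dt
\end{equation}
in $[0,\infty]$. If $I(X;Y_\gamma)$ is finite for one $\gamma>0$, then it is finite and continuously differentiable on $(0,\infty)$, and
\begin{equation}\label{eq:Ider}
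\frac{\partial}{\partial\gamma}I(X;Y_\gamma)=\E_P\,\lL(X,\hX^P_\gamma).
\end{equation}
\end{theorem}

This contains the main theorem of \cite[Thm.~10]{JVW}, whose hypotheses imply that the mutual information is finite (Section~\ref{sec:hyp}). The mismatched version needs no hypothesis at all.

\begin{theorem}\label{thm:D}
For every L\'evy channel, all input laws $P,Q$ and every $\gamma>0$,
\begin{equation}\label{eq:D}
D(P_{Y_\gamma}\|Q_{Y_\gamma})=\int_0^\gamma\E_P\,\lL(\hX^P_t,\hX^Q_t)\,dt
\end{equation}
in $[0,\infty]$.
\end{theorem}

By Lemma~\ref{lem:pyth}, whenever $\mmle(t)<\infty$ the integrand is the cost of mismatch:
\begin{equation}\label{eq:excess}
\E_P\,\lL(\hX^P_t,\hX^Q_t)=\E_P\big[\lL(X,\hX^Q_t)-\lL(X,\hX^P_t)\big].
\end{equation}
Section~\ref{sec:hyp} shows that \eqref{eq:excess} also holds for almost every $t\le\gamma$ under the hypotheses of \cite[Thm.~12]{JVW}. So Theorem~\ref{thm:D} contains that result. Letting $\gamma\to\infty$ gives \cite[Thms.~11 and 13]{JVW}, again without integrability conditions.

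\begin{corollary}\label{cor:inf}
For all input laws $P,Q$, we have $D(P\|Q)=\int_0^\infty\E_P\,\lL(\hX^P_t,\hX^Q_t)\,dt$. If $X$ is discrete, then $H(X)=\int_0^\infty\mmle(t)\,dt$.
\end{corollary}

\section{Recovering the Gaussian, Poisson, gamma and negative binomial channels}\label{sec:examples}

The four examples of \cite{JVW} correspond to the following canonical measures.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
Law of $Y_t$ given $X$ & $\kappa(\theta)$ & $\theta$ & $K$\\ \hline
$\mathcal N(tX,t)$ & $\theta^2/2$ & $X$ & $\delta_0$\\
$\mathsf{Poi}(tX)$ & $e^\theta-1$ & $\ln X$ & $\delta_1$\\
$\Gamma(t,X)$ & $-\ln(1-\theta)$ & $1-1/X$ & $ze^{-z}\mathbf 1_{z>0}\,dz$\\
$\mathsf{NB}\big(t,\frac X{1+X}\big)$ & $-\ln(2-e^\theta)$ & $\ln\frac{2X}{1+X}$ & $\sum_{k\ge1}k2^{-k}\delta_k$
\end{tabular}
\end{center}
In the first two rows $\lL$ reduces to $\lG$ and $\lP$, respectively. In particular, Theorem~\ref{thm:I} gives \eqref{eq:immse} under the finiteness condition of \cite{WV12}.

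In the Poisson and negative binomial channels one may also allow $X=0$, that is, $\theta=-\infty$. Restrict $y$ to the non-negative integers, read $e^{\theta y}$ as $\mathbf 1_{y=0}$, and set $\phi(0)=-\kappa(-\infty)=\nu(\R)$ and $\lP(0,v)=v$. Each $f_P(t,y)$ is continuous in $t$, which is all the regularity needed on the integers. It is positive unless $P$ is concentrated at $X=0$. If $Q$ is concentrated there, both sides of \eqref{eq:D} are zero when $P=Q$ and infinite otherwise. In all other cases the proofs below apply as written.

\section{Proofs}\label{sec:proofs}

Besides the theorems of Fatou and Tonelli and the chain rule for relative entropy, we use three textbook facts \cite[Secs.~25, 30, 31]{Bill}.
\begin{itemize}
\item[(F1)] If probability laws on $\R$ converge weakly, then their quantile functions, evaluated at one uniform random variable, converge almost surely.
\item[(F2)] If the Laplace transforms of finite measures on $\R$ converge near $0$ to the Laplace transform of a finite measure, finite near $0$, then the measures converge weakly to it.
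\item[(F3)] A non-decreasing function $D:(0,\gamma]\to[0,\infty)$ is differentiable almost everywhere, and $\int_0^\gamma D'(t)\,dt\le D(\gamma)$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:I}}

Apply Theorem~\ref{thm:D} to the pair $(\delta_x,P)$. The Bayes reconstruction under $\delta_x$ is $x$ itself, so averaging over $x\sim P$ gives \eqref{eq:Iint}.

For \eqref{eq:Ider} we show that $\mmle$ is finite and continuous. For $0<s<t$, realize $Y_t$ as $Y_s$ plus an increment that, given $X$, is independent of $Y_s$ and distributed as $Y_{t-s}$. The likelihood of the two observations is $e^{\theta Y_t-t\kappa(\theta)}$, so the posterior given $(Y_s,Y_t)$ is the posterior given $Y_t$. Lemma~\ref{lem:pyth}, applied given $(Y_s,Y_t)$, yields
\begin{equation}\label{eq:st}
\mmle(s)=\mmle(t)+\E\,\lL(\hX^P_t,\hX^P_s).
\end{equation}
Thus $\mmle$ is non-increasing. If \eqref{eq:Iint} is finite for one $\gamma$, then $\mmle$ is finite on $(0,\infty)$, and \eqref{eq:Iint} is finite for all $\gamma$.

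Fix $s$ and let $t_n\to t>s$. By (F1), applied to the increments given $X$, we can arrange that $Y_{t_n}\to Y_t$ almost surely with $(X,Y_s)$ unchanged. By \eqref{eq:bayes} and Lemma~\ref{lem:reg}, $\hX^P_{t_n,z}\to\hX^P_{t,z}$ for $K$-almost every $z$. Fatou's lemma shows that both terms on the right of \eqref{eq:st} are lower semicontinuous in $t$. Their sum is a finite constant, so both are continuous. Since $s>0$ is arbitrary, \eqref{eq:Ider} follows from \eqref{eq:Iint}.

\subsection{Proof of Theorem~\ref{thm:D}}

Fix $\gamma$, and denote the two sides of \eqref{eq:D} by
\begin{equation}
\cD(P,Q)=\int\lP\big(f_P(\gamma,y),f_Q(\gamma,y)\big)\,\mu_\gamma(dy),\qquad
\cE(P,Q)=\int_0^\gamma\E_P\,\lL(\hX^P_t,\hX^Q_t)\,dt .
\end{equation}
The following inequality is proved in Section~\ref{sec:fatou}.

\begin{lemma}\label{lem:fatou}
$\cE(P,Q)\le\cD(P,Q)$ for all $P,Q$.
\end{lemma}

The two functionals obey the same chain rule. Let $X\sim R$, and let $V$ be a \emph{label}: a random variable on which the output depends only through $X$. Write $R_V$ for the law of $X$ given $V$. For $\cF=\cD$ and for $\cF=\cE$,
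\begin{equation}\label{eq:chain}
\E\,\cF(R_V,Q)=\E\,\cF(R_V,R)+\cF(R,Q).
\end{equation}
For $\cD$, apply Lemma~\ref{lem:pyth} to $f_{R_V}(\gamma,y)$, whose mean is $f_R(\gamma,y)$, and integrate over $y$. For $\cE$, apply it given $Y_t$ to $\hX^{R_V}_t$, whose conditional mean is $\hX^R_t$, then take expectations and integrate over $t$.

Write $\Delta=\cD-\cE\ge0$ wherever $\cD$ is finite. If $V$ takes finitely many values, then
\begin{equation}\label{eq:H}
0\le\E\,\Delta(R_V,R)\le\E\,\cD(R_V,R)=I(V;Y_\gamma)\le H(V).
\end{equation}

\emph{Step 1: If $\E_R\,\phi(X)<\infty$ and $V$ is binary, then $\E\,\Delta(R_V,R)=0$.}
Let $\delta_*$ be the point mass at the input with $\theta=0$. For an input $x$ with parameter $\theta$, the formula $\E[Y_\gamma|X=x]=\gamma x$ and \eqref{eq:LK} give, respectively,
\begin{align}
\cD(\delta_x,\delta_*)&=\gamma\big(\theta x-\kappa(\theta)\big)=\gamma\phi(x),\\
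\cE(\delta_x,\delta_*)&=\gamma\Big(\tfrac12\sigma^2\theta^2+\int\big(\theta ze^{\theta z}-e^{\theta z}+1\big)\,\nu(dz)\Big)
=\gamma\big(\theta\kappa'(\theta)-\kappa(\theta)\big)=\gamma\phi(x).
\end{align}
Use \eqref{eq:chain} with $Q=\delta_*$, first with the label $X$ given $V$, and then with the label $V$. For both choices of $\cF$,
\begin{equation}
\gamma\,\E_R\,\phi(X)=\E\,\cF(\delta_X,R_V)+\E\,\cF(R_V,R)+\cF(R,\delta_*).
\end{equation}
The left side is finite and does not depend on $\cF$. By Lemma~\ref{lem:fatou}, each term on the right is at least as large for $\cD$ as for $\cE$. Hence each term is the same for both.

\emph{Step 2: The moment condition can be dropped.}
Let $R$ be arbitrary, let $V$ be binary, and put $U=\mathbf 1\{\phi(X)\le n\}$. By \eqref{eq:H} all terms below are finite, so \eqref{eq:chain} holds for $\Delta$. Applying it once given $V$ and once given $U$, we get
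\begin{equation}
\E\,\Delta(R_V,R)\le\E\,\Delta(R_{U,V},R)=\E\,\Delta(R_U,R)+\E\,\Delta(R_{U,V},R_U)\le H(U)+\Pr(U=0)\ln2 .
\end{equation}
The last inequality uses \eqref{eq:H} for the first term. For the second term it uses Step~1 given $U=1$, and \eqref{eq:H} given $U=0$. The right side tends to $0$ as $n\to\infty$, so $\E\,\Delta(R_V,R)=0$.

\emph{Step 3: Arbitrary $P$ and $Q$.}
For $0<\epsilon<1$ let $R=\epsilon P+(1-\epsilon)Q$, and let $V$ indicate the component from which $X$ is drawn. Step~2 gives $\cD(P,R)=\cE(P,R)$. By Bayes' rule, $\hX^R_t$ is a convex combination of $\hX^P_t$ and $\hX^Q_t$, with weights depending on $Y_t$. The loss is convex in its second argument and zero on the diagonal, so $\cE(P,R)\le\cE(P,Q)$. As $\epsilon\to0$ we have $f_R\to f_Q$, and Fatou's lemma gives
\begin{equation}
\cD(P,Q)\le\liminf_{\epsilon\to0}\cD(P,R)\le\cE(P,Q).
\end{equation}
Together with Lemma~\ref{lem:fatou}, this proves the theorem.

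\subsection{Proof of Lemma~\ref{lem:fatou}}\label{sec:fatou}

Let $D(t)=D(P_{Y_t}\|Q_{Y_t})$. We may assume that $D(\gamma)<\infty$. For $(t,y)\in\Omega$ and $h>0$, put
\begin{equation}
F_h(z)=\frac{f_P(t+h,y+z)}{f_P(t,y)},\qquad G_h(z)=\frac{f_Q(t+h,y+z)}{f_Q(t,y)} .
\end{equation}
These are the $\mu_h$-densities of the increment $Y_{t+h}-Y_t$ given $Y_t=y$, under $P$ and under $Q$. The likelihood ratio of the pair $(Y_t,Y_{t+h})$ depends only on $Y_{t+h}$, so the chain rule for relative entropy gives
\begin{equation}\label{eq:incr}
D(t+h)=D(t)+\int\Big[\int\lP(F_h,G_h)\,d\mu_h\Big]\,P_{Y_t}(dy).
\end{equation}
In particular $D$ is non-decreasing. We claim that
\begin{equation}\label{eq:claim}
\liminf_{h\downarrow0}\frac1h\int\lP(F_h,G_h)\,d\mu_h\ \ge\ \lL(\hX^P_t,\hX^Q_t),
\end{equation}
with the reconstructions evaluated at $Y_t=y$. Given this, Fatou's lemma in \eqref{eq:incr} yields $D'(t)\ge\E_P\,\lL(\hX^P_t,\hX^Q_t)$ at every $t<\gamma$ where $D$ is differentiable. The lemma then follows from (F3).

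To prove \eqref{eq:claim}, let $K_h(dz)=z^2\mu_h(dz)/h$. For $\theta$ near $0$,
\begin{equation}
\int e^{\theta z}K_h(dz)=\frac1h\frac{d^2}{d\theta^2}e^{h\kappa(\theta)}
=\big(\kappa''(\theta)+h\kappa'(\theta)^2\big)e^{h\kappa(\theta)}\longrightarrow\kappa''(\theta).
\end{equation}
By \eqref{eq:K} and (F2), $K_h\to K$ weakly. Take a sequence $h\downarrow0$ along which the lower limit in \eqref{eq:claim} is attained. By (F1), there are random variables $Z_h\to Z$ with laws $K_h/K_h(\R)$ and $K/K(\R)$, and $Z_h\neq0$ almost surely. Since $K_h[-Mh,Mh]\le M^2h$ for every $M$, the ratio $h/Z_h$ tends to $0$ in probability. Passing to a subsequence, we may assume that $h=o(Z_h)$ almost surely. Now consider
\begin{equation}
T_h=\frac{\lP\big(F_h(Z_h),G_h(Z_h)\big)}{Z_h^2}\ge0 .
\end{equation}
\begin{itemize}
\item On $\{Z\ne0\}$, Lemma~\ref{lem:reg} and \eqref{eq:bayes} give $T_h\to\lP(\hX^P_{t,Z},\hX^Q_{t,Z})/Z^2$.
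\item The event $\{Z=0\}$ has positive probability only if $\sigma>0$, and then $f_P$ and $f_Q$ are smooth at $(t,y)$. On this event, because $h=o(Z_h)$,
\[
F_h(Z_h)=1+\hX^P_{t,0}Z_h+o(Z_h),\qquad G_h(Z_h)=1+\hX^Q_{t,0}Z_h+o(Z_h).
\]
By Taylor's theorem, $\lP(u,v)=(u-v)^2/(2w)$ for some $w$ between $u$ and $v$. Hence $T_h\to\lG(\hX^P_{t,0},\hX^Q_{t,0})$.
\end{itemize}
Since $K=\sigma^2\delta_0+z^2\nu$, Fatou's lemma gives
\begin{equation}
\liminf\frac1h\int\lP(F_h,G_h)\,d\mu_h\ \ge\ \liminf K_h(\R)\,\E\,T_h\ \ge\ K(\R)\,\E\lim T_h=\lL(\hX^P_t,\hX^Q_t),
\end{equation}
which is \eqref{eq:claim}. The proofs of Theorems~\ref{thm:I} and~\ref{thm:D} are now complete.

\subsection{Proof of Corollary~\ref{cor:inf}}

Data processing gives $D(P_{Y_n}\|Q_{Y_n})\le D(P\|Q)$. Given $X$, the output $Y_n$ is a sum of $n$ independent copies of $Y_1$, so $Y_n/n$ converges in law to $X$ under either prior. Relative entropy is jointly lower semicontinuous under weak convergence \cite[Ch.~4]{PW}, and therefore $D(P_{Y_n}\|Q_{Y_n})\to D(P\|Q)$. The first formula follows from Theorem~\ref{thm:D}. For the second, apply the first to $(\delta_x,P)$, note that $D(\delta_x\|P)=-\ln P(\{x\})$, and average over $x\sim P$.

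\subsection{The hypotheses of \cite{JVW}}\label{sec:hyp}

It remains to check that the original statements are special cases. The computations here do not use the normalization of $\Theta$.

The mutual information theorem of \cite{JVW} assumes that $\E\,\theta^2<\infty$ if $\sigma>0$, and that $\E\int|\theta z|e^{\theta z}\nu(dz)<\infty$. If $\nu(\R)=\infty$, it also assumes that
\begin{equation}\label{eq:H3}
\int_0^\gamma\!\!\int\E\big[e^{\theta z}\,|\ln\hX^P_{t,z}|\big]\,\nu(dz)\,dt<\infty .
\end{equation}
Given $Y_t$, the mean of $\lP(e^{\theta z},\hX^P_{t,z})$ is $\E[\theta ze^{\theta z}|Y_t]-\hX^P_{t,z}\ln\hX^P_{t,z}$. Hence
\begin{equation}
\mmle(t)\le\tfrac12\sigma^2\E\,\theta^2+\E\int|\theta z|e^{\theta z}\nu(dz)+\int\E\big(-\hX^P_{t,z}\ln\hX^P_{t,z}\big)_+\,\nu(dz).
\end{equation}
The last term is at most $\nu(\R)/e$, and it is also at most the inner integral in \eqref{eq:H3}. In either case \eqref{eq:Iint} is finite, so \eqref{eq:Ider} holds.

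The mismatch theorem of \cite{JVW} assumes that
\begin{equation}\label{eq:HM}
\int_0^\gamma\E_P\Big[\sigma^2\big(\hX^P_{t,0}-\hX^Q_{t,0}\big)^2+\int\hX^P_{t,z}\Big|\ln\frac{\hX^P_{t,z}}{\hX^Q_{t,z}}\Big|\,\nu(dz)\Big]dt<\infty .
\end{equation}
Subtract the two losses in \eqref{eq:excess} coordinate by coordinate. As in Lemma~\ref{lem:pyth}, the result is $\lL(\hX^P_t,\hX^Q_t)$ plus
\begin{equation}
\sigma^2\big(\theta-\hX^P_{t,0}\big)\big(\hX^P_{t,0}-\hX^Q_{t,0}\big)+\int\big(e^{\theta z}-\hX^P_{t,z}\big)\ln\frac{\hX^P_{t,z}}{\hX^Q_{t,z}}\,\nu(dz).
\end{equation}
For almost every $t$, the jump term is absolutely integrable by \eqref{eq:HM}. So is the Gaussian term, by \eqref{eq:HM} and the Cauchy--Schwarz inequality, because $\E_P(\theta-\hX^P_{t,0})^2\le1/(\sigma^2t)$ when $\sigma>0$. To see this bound, let $k$ be the Lebesgue density of $\mu_t$. The estimator $-k'(Y_t)/k(Y_t)$ misses $\theta$ by the location score of $Y_t$ given $X$. Given $X$, that score equals $-\E[N|Y_t]/(\sigma^2t)$, where $N\sim\mathcal N(0,\sigma^2t)$ is the Gaussian component of $Y_t$, so its second moment is at most $1/(\sigma^2t)$. Both terms have conditional mean zero given $Y_t$, and \eqref{eq:excess} follows.

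\section{Conclusions}\label{sec:conclusions}

The information--estimation relations for L\'evy channels follow from a low-SNR lower bound, a chain rule, and the explicit divergence between deterministic inputs. The L\'evy--Khintchine formula and the convolution property replace all of the stochastic calculus in the original proof. Since the one estimate required comes from Fatou's lemma, the integral formulas hold for arbitrary input laws.

\end{document}
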